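\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\io}{^{-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{}{\bfseries}{}{.6em}{\thmnumber{#2}}
\theoremstyle{numbered}
\newtheorem{blank}[thm]{}

\begin{document}
\title{\Large\bf Identities among relations and free crossed resolutions\\
by means of a single retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brown and Razak Salleh that a
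partial free crossed resolution of a group, together with a partial
contracting homotopy of its universal cover, extends by one step according
to explicit formulae. These include a presentation of the module of
identities among relations. The proof shows that the formulae are the values
of one homomorphism on a basis of a free abelian group.
\end{abstract}

\section*{Introduction}

The problem behind this paper is to write down generators and relations for
the module of identities of a presentation
$\cP=\langle X\mid\omega:R\to F\rangle$ of a group $G$. Here $F$ is the free
group on $X$, and the module in question is the kernel $\pi$ of the free
crossed module $\delta_2:C(R)\to F$ on $\omega$. Let $\phi:F\to G$ be the
quotient map. Brown and Razak Salleh \cite{BRS} obtained the following
answer, with generation as a $G$-module in place of generation as an abelian
group.

\begin{thmA}
Let $\sigma:G\to F$ be any section of $\phi$. Let $k_1$ be a morphism from
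the free groupoid on the Cayley graph to $C(R)$ such that
$\delta_2k_1(g,x)=(\sigma g)\,x\,(\sigma(g\,\phi x))\io$ for $g\in G$,
$x\in X$. Then $\pi$ is generated as an abelian group by the elements
\[
\delta_3[g,r]=k_1(g,\omega r)\io\,r^{(\sigma g)\io},\qquad g\in G,\ r\in R.
\]
\end{thmA}

Now let $J$ be a set of symbols $[g,r]$ such that $\delta_3(J)$ generates
$\pi$ as a $G$-module, and let $C_3(J)$ be the free $G$-module on $J$. For
all $g\in G$, $r\in R$ choose $k_2(g,r)\in C_3(J)$ with
$\delta_3k_2(g,r)=\delta_3[g,r]$.

\begin{thmB}
These choices extend uniquely to a function $k_2:G\times C(R)\to C_3(J)$
which is a homomorphism in the second variable and satisfies
$k_2(g\,\phi u,c^u)=k_2(g,c)$ for $u\in F$. The kernel of
$\delta_3:C_3(J)\to\pi$ is generated as an abelian group by the elements
\[
\delta_4[g,\gamma]=-k_2(g,\delta_3\gamma)+\gamma.g\io,\qquad
g\in G,\ \gamma\in J.
\]
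\end{thmB}

Both statements are instances of the main theorem of \cite{BRS}
(Theorem 9.2 there), which extends a partial free crossed resolution and a
partial contracting homotopy of its universal cover, in any dimension. We
prove it as Theorem \ref{extend}.

The last step of the original proof is immediate, but it rests on two pieces
of general theory. One is that coverings of free crossed complexes are free,
which is deduced from Howie's theorem on right adjoints to pullback functors
\cite{Howie}. The other is the theory of homotopies of crossed complexes over
groupoids \cite{BH}, which allows a homotopy to be specified on generators.
The account in \cite[Chapter 10]{BHS} also works with covering crossed
complexes. Heyworth and Wensley \cite{HW} take Theorem A from \cite{BRS} and
compute $k_1$ by logged rewriting. Ellis \cite{Ellis} uses contracting
homotopies in a related, cellular, construction of resolutions.

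Our proof needs neither piece of theory. In each dimension $m\geq2$ it
consists of two observations.

\medskip
\noindent(i) \emph{One vertex is enough}

At the vertex $1$, the given homotopy yields a retraction of the top group
$C_m$ onto the kernel of its boundary. This kernel is abelian, so the
retraction induces a homomorphism $\rho$ on $C_m^{\rm ab}$. The formula of
\cite{BRS} for an element $c$ at any vertex $g$ turns out to be
$\rho(\bar c.g\io)$, where $\bar c$ is the class of $c$.

\medskip
\noindent(ii) \emph{The rest is linear algebra}

As $x$ runs through the free generators of $C_m$, the elements $\bar x.g\io$
form a $\Z$-basis of $C_m^{\rm ab}$. Hence their images under $\rho$ generate
the kernel, and the next stage of the homotopy is a linear map defined on this
basis.

\medskip
Several ingredients are classical. The freeness of the module
$C(R)^{\rm ab}$ and the splitting of the central extension
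$C(R)\to\Ker\phi$ go back to Whitehead \cite{W}; see Brown and Huebschmann
\cite{BHu}, where the splitting serves to embed $\pi$ in $C(R)^{\rm ab}$. For
chain complexes, (i) and (ii) are the familiar argument behind the bar
resolution \cite{ML}. In dimension 1 the formulae are Schreier's generators
for a subgroup. What we add is Lemma \ref{key}, which brings the non abelian
dimension 2 within the linear argument.

Section \ref{low} proves that lemma and Theorems A and B. Section \ref{cover}
fixes the terms of the general theorem, section \ref{hom} proves it, and
section \ref{example} gives an example. No result from the works cited is
used, apart from the existence of free crossed modules.

\section{The procedure in low dimensions}\label{low}

All actions are on the right. We write $C=C(R)$ and $N=\Ker\phi$.

\begin{blank}\label{xmod}
A \emph{crossed $F$-module} is a homomorphism $\delta_2:C\to F$ with an action
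of $F$ on the group $C$ such that
\[
\delta_2(c^u)=u\io(\delta_2c)u,\qquad c^{\delta_2a}=a\io ca
\qquad(a,c\in C,\ u\in F).
\]
It is \emph{free} on $\omega$ if it comes with a lift $R\to C$ of $\omega$,
and each lift of $\omega$ to a crossed $F$-module extends to a unique morphism
from $C$. Then $\delta_2C$ is the normal closure of $\omega R$, which is $N$.
By the second rule, $\pi$ is central in $C$, and $N$ acts trivially on $\pi$
and on $A=C^{\rm ab}$. So $\pi$ and $A$ are $G$-modules. We write $A$
additively, and $\bar c$ for the class of $c$.
\end{blank}

\begin{blank}\label{free}
\emph{The $G$-module $A$ is free on the elements $\bar r$, $r\in R$.}
Indeed, for any $G$-module $M$, the group $C\times M$ with the diagonal action
and the boundary $(c,y)\mapsto\delta_2c$ is a crossed $F$-module. Given
$f:R\to M$, there is thus a unique morphism $C\to C\times M$ with
$r\mapsto(r,fr)$, and its first component is the identity. So $f$ extends
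uniquely to an equivariant homomorphism $C\to M$, that is, to a $G$-morphism
$A\to M$.
\end{blank}

\begin{blank}\label{inv}
A function $f$ from $G\times C$ to an abelian group $M$ will be called
\emph{invariant} if it is a homomorphism in the second variable and
$f(g\,\phi u,c^u)=f(g,c)$ for $u\in F$. An example is
\[
q:G\times C\to A,\qquad q(g,c)=\bar c.g\io .
\]
Any invariant $f$ satisfies $f(g,c)=f(1,c^{u\io})$ when $\phi u=g$. Hence
\emph{the invariant functions are the composites $sq$ with $s:A\to M$ a group
homomorphism}, and $s$ is determined by $s(\bar c)=f(1,c)$.
\end{blank}

\begin{blank}\label{cayley}
The Cayley graph has an edge $(g,x):g\to g\,\phi x$ for each $g\in G$,
$x\in X$. A reduced edge path is given by its starting point and the reduced
word it spells, so the free groupoid on this graph is $G\times F$. A
\emph{morphism} from it to a group is a function $k$ with
\begin{equation}\label{mor}
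k(g,uv)=k(g,u)\,k(g\,\phi u,v),
\end{equation}
and is specified by arbitrary values on the edges. The function
\begin{equation}\label{D1}
D_1(g,u)=(\sigma g)\,u\,(\sigma(g\,\phi u))\io
\end{equation}
is a morphism with values in $N$. Hence a morphism $k_1$ as in Theorem A
exists, and any such satisfies $\delta_2k_1=D_1$ on all of $G\times F$. Put
\begin{equation}\label{D2}
D_2(g,c)=k_1(g,\delta_2c)\io\,c^{(\sigma g)\io},\qquad g\in G,\ c\in C.
\end{equation}
\end{blank}

\begin{lem}\label{key}
There is a group homomorphism $\rho:A\to\pi$ such that $\rho(\bar c)=c$ for
$c\in\pi$, and $D_2(g,c)=\rho(\bar c.g\io)$ for all $g\in G$, $c\in C$.
\end{lem}

\begin{proof}
Put $v=(\sigma1)\io\in N$ and $t(c)=k_1(1,\delta_2c)$, so that
$D_2(1,c)=t(c)\io c^v$. By \eqref{mor}, $t$ is a homomorphism. By \eqref{D1},
$\delta_2t(c)=\delta_2(c^v)$. So $D_2(1,c)$ lies in the central subgroup
$\pi$, and
\[
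D_2(1,cd)=t(d)\io\,D_2(1,c)\,d^v=D_2(1,c)\,D_2(1,d).
\]
Thus $D_2(1,-)$ induces a homomorphism $\rho:A\to\pi$. For $c\in\pi$ we have
$t(c)=1$ and $c^v=c$, whence $\rho(\bar c)=c$.

Now let $\phi u=g$ and put $a=k_1(1,u)$. Applying \eqref{mor} to both sides
of $(\delta_2c)\,u=u\,\delta_2(c^u)$ gives
$t(c)\,a=a\,k_1(g,\delta_2(c^u))$, while \eqref{D1} gives
$u(\sigma g)\io=v\,\delta_2a$. Therefore
\[
D_2(g,c^u)=(a\io t(c)a)\io\,(a\io c^va)=a\io\rho(\bar c)\,a=\rho(\bar c).
\]
Replacing $c$ by $c^{u\io}$ completes the proof.
\end{proof}

\begin{blank}
\textbf{Proof of Theorem A.}
The homomorphism $\rho$ maps $A$ onto $\pi$. It sends the $\Z$-basis of
elements $\bar r.g\io$ to the elements $D_2(g,r)=\delta_3[g,r]$. \qed
\end{blank}

\begin{blank}
\textbf{Proof of Theorem B.}
Define $s:A\to C_3(J)$ on the same basis by $s(\bar r.g\io)=k_2(g,r)$. By
\ref{inv}, $k_2=sq$ is the unique invariant extension. We have
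$\delta_3s=\rho$, since this holds on the basis, and so $\delta_3s(\bar c)=c$
for $c\in\pi$. Hence $d\mapsto d-s(\overline{\delta_3d})$ is an additive
retraction of $C_3(J)$ onto $\Ker\delta_3$. It sends the $\Z$-basis of
elements $\gamma.g\io$ to the elements $\delta_4[g,\gamma]$. \qed
\end{blank}

\section{Free crossed resolutions and their universal covers}\label{cover}

For $m\geq1$, an \emph{$m$-truncated free crossed resolution} of $G$ is an
exact sequence of groups
\[
C_m\xrightarrow{\ \delta_m\ }\cdots\longrightarrow C_2
\xrightarrow{\ \delta_2\ }C_1\xrightarrow{\ \delta_1=\phi\ }G\longrightarrow1
\]
in which $C_1$ is the free group on a set $X_1$, $C_2$ is the free crossed
$C_1$-module on a set $X_2$, and for $n\geq3$, $C_n$ is the free $G$-module on
a set $X_n$ and $\delta_n$ commutes with the action of $C_1$. From now on $C$
denotes the whole sequence.

Put $Z_n=\Ker\delta_n$ and $N=Z_1$. For $n\geq2$ put $A_n=C_n^{\rm ab}$, so
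that $A_n=C_n$ if $n\geq3$. Then $Z_n$ is a $G$-module and, by \ref{free},
$A_n$ is the free $G$-module on $X_n$. Paragraph \ref{inv} applies verbatim to
each $C_n$ with $n\geq2$, giving $q:G\times C_n\to A_n$.

The \emph{universal cover} $\wt C$ has vertex set $G$, and
$\wt C_n=G\times C_n$. In dimension 1 this is the groupoid of \ref{cayley}.
For $n\geq2$ it is a copy of the group $C_n$ at each vertex, with
\[
\wt\delta_n(g,c)=(g,\delta_nc),\qquad (g,c)^{(g,u)}=(g\,\phi u,c^u).
\]
Thus $\wt C_2$ is a crossed $\wt C_1$-module, and for $n\geq3$, $\wt C_n$ is a
module over the groupoid $\wt G$ of arrows $(g,g'):g\to gg'$. Freeness of
these objects is defined by the usual universal properties.

\begin{Def}
A subset $B$ of $\wt C_m$ is a \emph{basis} if either $m=1$ and the groupoid
$\wt C_1$ is free on $B$, or $m\geq2$ and the family $(qb)_{b\in B}$ is a
$\Z$-basis of $A_m$.
\end{Def}

We have seen that $G\times X_m$ is a basis, and this is the case used in
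practice. The theorem of \cite{BRS} is stated for any set on which $\wt C_m$
is free. The only purpose of the next lemma is to include that generality.

\begin{lem}\label{bases}
If $\wt C_m$ is free on $B$, then $B$ is a basis.
\end{lem}

\begin{proof}
We may assume $m\geq2$. Let $M$ be an abelian group. Each function $B\to M$
has a unique invariant extension to $\wt C_m$. For $m\geq3$ this is because
invariant functions are the morphisms to the constant $\wt G$-module $M$. For
$m=2$ it is the argument of \ref{free}, applied to the crossed
$\wt C_1$-module $\wt C_2\times M$ with trivial action on $M$. By \ref{inv},
each function $B\to M$ is therefore $b\mapsto s(qb)$ for exactly one
homomorphism $s:A_m\to M$. This is the universal property of a $\Z$-basis.
\end{proof}

\section{Homotopies}\label{hom}

Let $C$ be an $m$-truncated free crossed resolution of $G$. A \emph{partial
contracting homotopy} $h$ of $\wt C$ consists of functions
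\[
h_0(g)=(g,(\sigma g)\io),\qquad
h_n(g,c)=(1,k_n(g,c))\in\wt C_{n+1}\quad(1\leq n<m),
\]
where $\sigma$ is a section of $\phi$, such that for $1\leq n<m$:
\begin{enumerate}
\item[(H1)] $k_n$ is a morphism if $n=1$, and is invariant if $n\geq2$;
\item[(H2)] $\delta_{n+1}k_n=D_n$.
\end{enumerate}
The functions $D_n:\wt C_n\to C_n$ are defined for all $n\leq m$, by
\eqref{D1}, \eqref{D2} and
\begin{equation}\label{Dn}
D_n(g,c)=-k_{n-1}(g,\delta_nc)+c.g\io\qquad(n\geq3).
\end{equation}
This is the definition of \cite[\S9]{BRS} written in coordinates. In the
notation used there, with $\wt\delta^0,\wt\delta^1,\beta$ for source, target
and base point, the element $(1,D_nb)$ is
\[
(h_0\wt\delta^0b)\io\,b\,(h_0\wt\delta^1b),\qquad
(h_1\wt\delta_2b)\io\,b^{h_0\beta b},\qquad
-h_{n-1}\wt\delta_nb+b^{h_0\beta b}
\]
for $n=1$, $n=2$ and $n\geq3$ respectively.

\begin{lem}\label{retract}
If $m\geq2$, there is a surjective group homomorphism $\rho:A_m\to Z_m$ with
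$D_m=\rho q$.
\end{lem}

\begin{proof}
For $m=2$ this is Lemma \ref{key}. For $m\geq3$ put
$\rho(c)=c-k_{m-1}(1,\delta_mc)$. This map is additive and fixes $Z_m$. By
\eqref{D2} or \eqref{Dn}, $D_{m-1}(1,-)$ fixes $Z_{m-1}$, so (H2) gives
$\delta_mk_{m-1}(1,\delta_mc)=\delta_mc$. Thus $\rho$ takes its values in
$Z_m$. By invariance, $k_{m-1}(g,\delta_mc)=k_{m-1}(1,\delta_m(c.g\io))$, and
so $D_m(g,c)=\rho(c.g\io)$.
\end{proof}

\begin{thm}[Brown and Razak Salleh]\label{extend}
Let $m\geq1$, let $C$ be an $m$-truncated free crossed resolution of $G$, let
$h$ be a partial contracting homotopy of $\wt C$, and let $B$ be a basis of
$\wt C_m$. Take a set $X_{m+1}$ of symbols $[b]$, $b\in B$. Let $C_{m+1}$ be
the free crossed $C_1$-module (if $m=1$) or the free $G$-module (if $m\geq2$)
on $X_{m+1}$, with
\[
\delta_{m+1}[b]=D_m(b).
\]
\begin{enumerate}
\item[\rm(a)] Adjoining $C_{m+1}$ to $C$ gives an $(m+1)$-truncated free
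crossed resolution of $G$. There is a unique $h_m$ with $h_m(b)=(1,[b])$ for
$b\in B$ which extends $h$ to a partial contracting homotopy of the universal
cover of this resolution.
\item[\rm(b)] Let $C_{m+1}(Y)$ be free on a subset $Y$ of $X_{m+1}$, with the
same boundaries. Let $\xi:C_{m+1}\to C_{m+1}(Y)$ be a morphism of crossed
$C_1$-modules (if $m=1$) or of $G$-modules (if $m\geq2$) such that
$\delta_{m+1}\xi[b]=\delta_{m+1}[b]$ for $b\in B$. Then $C_{m+1}(Y)$ and
$(1,\xi k_m)$ also extend the pair $(C,h)$ by one step.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $m=1$. Since $D_1$ takes values in $N$, so does $\delta_2$. Let $k_1$
be the unique morphism with $k_1(b)=[b]$. The morphisms $\delta_2k_1$ and
$D_1$ agree on $B$, so they are equal. On $N$, the map $D_1(1,-)$ is
conjugation by an element of $N$. Hence $\delta_2C_2=N$.

Let $m\geq2$. The elements $D_m(b)=\rho(qb)$ lie in the $G$-module $Z_m$, so
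$\delta_{m+1}$ is a well defined $G$-morphism into $Z_m$. Define
$s:A_m\to C_{m+1}$ on a $\Z$-basis by $s(qb)=[b]$. By \ref{inv}, $k_m=sq$ is
the unique invariant function with $k_m(b)=[b]$. The homomorphisms
$\delta_{m+1}s$ and $\rho$ agree on the basis, so
\[
\delta_{m+1}s=\rho .
\]
Hence $\delta_{m+1}$ maps onto $Z_m$, and $\delta_{m+1}k_m=\rho q=D_m$.

(b) We have $\delta_{m+1}\xi=\delta_{m+1}$, since this holds on generators.
So the image of $C_{m+1}(Y)$ is still $Z_m$, and $\xi k_m$ inherits (H1) and
(H2) from $k_m$.
\end{proof}

Since $G\times X_{m+1}$, or $G\times Y$, is a basis in the new top dimension,
the step can be repeated indefinitely.

\begin{cor}
Under the hypotheses of Theorem \ref{extend}, the elements $D_m(b)$, $b\in B$,
generate $\Ker\delta_m$ as a group. In particular they generate it as a normal
subgroup if $m=1$, and as a $G$-module if $m\geq2$.
\end{cor}

\begin{proof}
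For $m=1$, the morphism $D_1$ has image $N$ and $B$ generates its domain. For
$m\geq2$, the homomorphism $\rho$ is surjective and $qB$ generates its domain.
\end{proof}

\begin{rem}
The statement in \cite{BRS} also recalls that $\wt C_n$ is free on
$G\times X_n$. For $n\geq2$ we have not used this, but for completeness we
verify it, by writing down the relevant case of Howie's adjoint \cite{Howie}.
Given a crossed $\wt C_1$-module $\mu:M\to\wt C_1$, let $P$ be the group of
families $a=(a_g)\in\prod_gM(g)$ such that $\mu a_g=(g,w)$ with $w$
independent of $g$. The boundary $a\mapsto w$ and the action
$(a^u)_{g\,\phi u}=a_g^{(g,u)}$ make $P$ a crossed $C_1$-module. Morphisms
$f:\wt C_2\to M$ correspond bijectively to morphisms $C_2\to P$, namely
$c\mapsto(f(g,c))_g$. So the universal property of $C_2$ gives that of
$\wt C_2$. For $n\geq3$ and a $\wt G$-module $M$, argue in the same way with
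the $G$-module $\prod_gM(g)$.
\end{rem}

\section{An example: the standard crossed resolution}\label{example}

We recover the formulae of \cite[\S10.1]{BRS}. Let $C_1$ be free on symbols
$[a]$, $a\in G$, with $\phi[a]=a$. Since we have not required $\sigma1=1$, we
may put $\sigma a=[a]$ for every $a$. At each stage take $B=G\times X_m$, and
write $[a_0,\ldots,a_m]$ for the generator belonging to
$(a_0,[a_1,\ldots,a_m])$. Then \eqref{D1} and \eqref{D2} give
\[
\delta_2[a,b]=[a][b][ab]\io,\qquad
\delta_3[a,b,c]=\bigl([a,b][ab,c][a,bc]\io\bigr)\io\,[b,c]^{[a]\io}.
\]
For $m\geq2$ the map $s$ sends $[a_1,\ldots,a_m].a_0\io$ to
$[a_0,\ldots,a_m]$. It follows from \eqref{Dn}, by induction on $n$, that
\[
\delta_n[a_1,\ldots,a_n]=[a_2,\ldots,a_n].a_1\io
+\sum_{i=1}^{n-1}(-1)^i[a_1,\ldots,a_ia_{i+1},\ldots,a_n]
+(-1)^n[a_1,\ldots,a_{n-1}]
\]
for $n\geq4$. The induction starts from the case $n=3$ of this formula, which
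holds in $A_2$.

\end{document}
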